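\documentclass[12pt,english]{smfart}

\usepackage{smfthm}
\usepackage{amssymb}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Qq}{\mathbf{Q}_q}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Zq}{\mathbf{Z}_q}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\Fpbar}{\overline{\mathbf{F}}_p}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\ind}{\operatorname{Ind}_{\Qq}^{\Qp}}
\newcommand{\dfont}{\mathrm{D}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\oed}{\mathcal{O}_{\mathcal{E}}^\dagger}
\newcommand{\at}{\widetilde{\mathbf{A}}}
\newcommand{\atplus}{\widetilde{\mathbf{A}}^+}
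\newcommand{\etplus}{\widetilde{\mathbf{E}}^+}
\newcommand{\pmat}[1]{\begin{pmatrix} #1 \end{pmatrix}}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}
\newcommand{\diam}[1]{\langle #1 \rangle}


\title{Dihedral $(\varphi,\Gamma)$-modules from a single period}
\author{Claude}
\date{Autonomous unpublished manuscript}
\alttitle{Les $(\varphi,\Gamma)$-modules di\'edraux \`a partir d'une seule p\'eriode}

\subjclass{11F80, 11S20, 11S31, 12H25}

\keywords{$(\varphi,\Gamma)$-modules, Lubin-Tate characters, Witt vectors, trianguline representations}

\begin{document}

\begin{abstract}
Berger has computed the $(\varphi,\Gamma)$-modules of a $p$-adic family of dihedral representations and found the trianguline members of the family. We give short proofs of both results, without crystalline representations. The matrices are read off from one explicit Witt vector, and the criterion for being trianguline from the degree of a function on one circle.
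\end{abstract}

\begin{altabstract}
Berger a calcul\'e les $(\varphi,\Gamma)$-modules d'une famille $p$-adique de repr\'esentations di\'edrales et en a trouv\'e les membres triangulins. Nous donnons de ces deux r\'esultats des preuves courtes, sans repr\'esentations cristallines. Les matrices se lisent sur un vecteur de Witt explicite, et le crit\`ere de triangulinit\'e sur le degr\'e d'une fonction le long d'un cercle.
\end{altabstract}

\maketitle

\tableofcontents

\setlength{\baselineskip}{18pt}

\section*{Introduction}
The work of Fontaine \cite{F90}, Cherbonnier-Colmez \cite{CC} and Kedlaya \cite{K5} encodes a $p$-adic representation $V$ of $G=\Gal(\Qpbar/\Qp)$ in a module $\dfont(V)$ over a ring of Laurent series, its $(\phi,\Gamma)$-module. Following Colmez \cite{C08}, one calls $V$ trianguline if, over some finite extension of the field of coefficients, $\dfont(V)$ has a filtration whose graded pieces are $(\phi,\Gamma)$-modules of rank $1$. Writing down $\dfont(V)$ for a given $V$ is usually hard. Berger did so in \cite{LB} for a $p$-adic family of dihedral representations, and used the answer to find the trianguline members of that family.

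This note gives shorter and more elementary proofs of the two theorems of \cite{LB}. The first comes from a single element of a ring of Witt vectors, and the second from the degree of a function on a single circle.

Let us state these theorems. The prime $p$ is arbitrary, $q=p^2$, and $\Qq$ is the unramified quadratic extension of $\Qp$, with ring of integers $\Zq$ and frobenius $\sigma$. For $x \in \Zq^\times$, let $\omega(x)$ be the Teichm\"uller lift of $x \bmod p$ and let $\diam{x}=x/\omega(x)$. Let $\chi$ be the cyclotomic character, let $\chi_2 : \Gal(\Qpbar/\Qq) \to \Zq^\times$ be the Lubin-Tate character for the uniformizer $p$, and put $\omega_2 = \omega \circ \chi_2$ and $\diam{\cdot}_2 = \diam{\chi_2(\cdot)}$. The family consists of the representations $\ind(\omega_2^r \diam{\cdot}_2^s)$ with $r \in \ZZ$ and $s \in \Zp$.

For a finite extension $E$ of $\Qp$, the Robba ring $\calR_E$ is made of the Laurent series in $X$ over $E$ that converge on some annulus $\rho \leq |X|<1$, and $\calR=\calR_{\Qp}$. The operator $\phi$ and the elements $\gamma$ of $\Gamma=\Gal(\Qp(\mu_{p^\infty})/\Qp)$ act $E$-linearly on it, by substituting $(1+X)^p-1$ and $(1+X)^{\chi(\gamma)}-1$ for $X$. A $(\phi,\Gamma)$-module is a finite free module carrying commuting continuous semilinear actions of $\phi$ and $\Gamma$, the matrix of $\phi$ being invertible. We write $Q_n=\phi^n(X)/\phi^{n-1}(X)$ and $Q=Q_1$.

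\begin{enonce*}{Theorem A}
Write $s=r+(p+1)u$ with $u \in \Zp$. In a suitable basis of the $(\phi,\Gamma)$-module of $\ind(\omega_2^r \diam{\cdot}_2^s)$, we have
\[ \Mat(\phi) = \pmat{0 & 1 \\ Q_2^r (Q_2/Q^p)^u & 0}, \qquad
\Mat(\gamma) = \chi(\gamma)^r \diam{\chi(\gamma)}^u \pmat{\phi(F_\gamma) & 0 \\ 0 & F_\gamma}, \]
for explicit series $F_\gamma \in 1+X\Zp\dcroc{X}$.
\end{enonce*}

The proof in \cite{LB} computes the filtered $\phi$-modules of a dense set of crystalline members of the family, recognizes these members through the theory of Wach modules \cite{LB4}, and passes to the limit. Related Wach modules are computed in \cite{BLZ} and \cite{Dou}. Here (theorem \ref{matrices}) we write down the basis itself, for all $r$ and $s$ at once, in terms of one solution of $\phi^2(z)=Q_2 z$. This $z$ is a unit multiple of an element introduced by Colmez in \cite[\S 9.2]{C02}. It is a Lubin-Tate analogue of the element $\mathfrak{t}$ of the theory of Kisin modules (see \cite{Liu}).

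\begin{enonce*}{Theorem B}
The trianguline members of the family $\ind(\omega_2^r \diam{\cdot}_2^s)$ are exactly those for which $s$ is an integer congruent to $r$ modulo $p+1$.
\end{enonce*}

In \cite{LB}, the integrality of $s$ is obtained from the classifications of $(\phi,\Gamma)$-modules of rank $1$ and of $\Gamma$-stable principal ideals, by taking residues of a logarithmic derivative at the points $\zeta_{p^n}-1$. The congruence and the converse are then deduced from Colmez's description of the potentially crystalline trianguline representations (see \cite{C08}, and also \cite[appendix A]{Nak}). The argument of Berger-Chenevier \cite[\S 3]{BC} can also be adapted to show that $s$ is an integer, but it rests on slope filtrations and Sen theory.

Our proof (theorem \ref{triang}) uses none of these results. The two conditions together say that $u \in \ZZ$, and we prove this in one step. We describe a stable line by the ratio $h$ of its coordinates, so that there is no need to know what a module of rank $1$ looks like. We keep Berger's idea of taking the residue of a logarithmic derivative, but we take it along a whole circle, and we compute it by differentiating the action of $\Gamma$, as in \cite[\S 4.1]{LB2}. This gives $p^n u \in \ZZ$ for some $n$. Conversely, if $u \in \ZZ$, then $h$ is given by a closed formula.

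Besides the construction of $\dfont(V)$, which is needed to state the theorems, we use only Lubin-Tate modules, the usual generator of the kernel of Fontaine's map $\theta$, Newton polygons, and the B\'ezout property of $\calR_E$. Each is recalled where it is needed.

\section{The dihedral representations}
From now on we fix $r \in \ZZ$ and $u \in \Zp$, and we put $s=r+(p+1)u$. Since $p+1 \in \Zp^\times$, every $s \in \Zp$ is of this form. The homomorphism
\[ \eta : \Zq^\times \to \Zq^\times, \qquad \eta(x) = \omega(x)^r \diam{x}^s = x^r \diam{x}^{(p+1)u} \]
commutes with $\sigma$. As in \cite[\S 1]{LB}, we work with a model of $\ind(\eta \circ \chi_2)$ over $\Qp$.

Take the Lubin-Tate formal $\Zq$-module with $[p](U)=pU+U^q$ (see \cite{LT}). Since $[p](U)$ has coefficients in $\Zp$, applying $\sigma$ to the coefficients of $[a](U)$ gives $[\sigma(a)](U)$. The Tate module is free of rank $1$ over $\Zq$. Its generators are the sequences $(\pi_n)_{n \geq 0}$ with $\pi_0=0$, $\pi_1 \neq 0$ and $[p](\pi_{n+1})=\pi_n$, and $G$ permutes them. Fix one. The formula $g(\pi_n)=[\chi_2(g)](\pi_n)$ then extends $\chi_2$ to a cocycle on $G$, meaning that $\chi_2(gg')=\chi_2(g) \cdot g(\chi_2(g'))$.

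Let $T$ be the $\Zp$-module $\Zq$, on which $g \in G$ acts by $x \mapsto \eta(\chi_2(g)) \cdot g(x)$, and let $V=T[1/p]$. As $\Zq/\Zp$ is unramified, we have for every $\Zq$-algebra $B$ an isomorphism of $B$-modules
\begin{equation}\label{split}
B \otimes_{\Zp} T \to B^2, \qquad b \otimes x \mapsto (bx,b\sigma(x)).
\end{equation}

\begin{lemm}\label{model}
Extending the coefficients of $V$ to $\Qq$ gives $\ind(\omega_2^r \diam{\cdot}_2^s)$.
\end{lemm}

\begin{proof}
Take $B=\Qq$ in \eqref{split}, with $G$ acting trivially on $B$. The subgroup $\Gal(\Qpbar/\Qq)$ acts on the first axis through $\eta \circ \chi_2$, and the other elements of $G$ exchange the two axes.
\end{proof}

It is therefore enough to prove theorems A and B for $V$.

\section{An integral period for the Lubin-Tate group}
We recall some notation from \cite{F90} and \cite{F3}. Let $\etplus=\varprojlim_{x \mapsto x^q} \OO_{\Cp}/p$. This is a complete perfect valuation ring, with maximal ideal $\mathfrak{m}$ and residue field $\Fpbar$. The rings $\atplus=W(\etplus)$ and $\at=W(\Frac \etplus)$ contain $\Zq$ and carry commuting actions of $\phi$ and $G$. We have $\at^{\phi=1}=\Zp$, and every element of $\at$ that is nonzero modulo $p$ is a unit. The ring $\atplus$ is complete for the topology of convergence of Witt coordinates, which is defined by ideals. The ideal $I=W(\mathfrak{m})$ is closed, $\atplus/I=W(\Fpbar)$, and $1+I$ is a group stable under $\phi$ and $G$.

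Let $\eps=(1,\zeta_q,\zeta_{q^2},\dots) \in \etplus$. Setting $X=[\eps]-1 \in I$ embeds $\Zq\dcroc{X}$ in $\atplus$. On $\Zp\dcroc{X}$ we recover the previous $\phi$, and $g \in G$ acts through its image in $\Gamma$, \emph{which we always denote by $\gamma$}. Fontaine's homomorphism $\theta : \atplus \to \OO_{\Cp}$ lifts the projection $(x_n)_{n \geq 0} \mapsto x_0$, and its kernel is generated by $X/\phi^{-1}(X)=\phi^{-2}(Q_2)$.

Powers with exponent in $\Zp$ are defined by the binomial series. This makes $1+p\at$ and $1+X\Zp\dcroc{X}$ into $\Zp$-modules on which $\phi$ and $G$ act linearly, and the two structures agree on $1+pX\Zp\dcroc{X}$.

The following standard lemma is the analogue for $1+I$ of \cite[lemma 3.2]{LB}.

\begin{lemm}\label{product}
For $a \in 1+I$, the equation $x=a\phi^2(x)$ has exactly one solution in $1+I$, namely $x=\prod_{n \geq 0} \phi^{2n}(a)$.
\end{lemm}

\begin{proof}
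Since $\phi$ raises Witt coordinates to the $p$-th power, $\phi^n(x) \to 1$ for all $x \in 1+I$. Hence the product converges, and it is a solution. Any solution satisfies $x=\phi^{2m}(x) \prod_{n<m} \phi^{2n}(a)$, and we let $m \to \infty$.
\end{proof}

The series $b_\gamma=\gamma(X)/(\chi(\gamma)X)$ lies in $1+X\Zp\dcroc{X}$, and hence so does $\gamma(Q_n)/Q_n=\phi^n(b_\gamma)/\phi^{n-1}(b_\gamma)$. As in \cite{LB}, let $\mu=\prod_{n \geq 1} Q_{2n}/p$. This is part of the product $\log(1+X)=X\prod_{n \geq 1} Q_n/p$, and it converges on the open unit disk. For $a=Q_2/\gamma(Q_2)$, the solution given by lemma \ref{product} is
\begin{equation}\label{fgam}
f_\gamma = \prod_{n \geq 1} \frac{Q_{2n}}{\gamma(Q_{2n})} = \frac{\mu}{\gamma(\mu)} \in 1+X\Zp\dcroc{X}.
\end{equation}

The next construction is Colmez's \cite[\S 9.2]{C02}, and we include its proof.

\begin{lemm}\label{colmez}
There is an element $Y \in I$, nonzero modulo $p$, such that $\phi^2(Y)=[p](Y)$, $\theta(\phi^{-2}(Y))=\pi_1$, and $g(Y)=[\chi_2(g)](Y)$ for all $g \in G$.
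\end{lemm}

\begin{proof}
If $y \equiv y' \bmod p^k$ with $k \geq 1$, then $[p](y) \equiv [p](y') \bmod p^{k+1}$. The map $y \mapsto \phi^{-2}([p](y))$ is therefore a $p$-adic contraction of the set of lifts to $\atplus$ of any given element of $\etplus$, and it has a unique fixed point there. Let $Y$ be the fixed point lifting the nonzero element $\overline{\pi}=(\pi_n \bmod p)_{n \geq 0}$ of $\mathfrak{m}$. Iterating from the Teichm\"uller lift of $\overline{\pi}$ shows that $Y \in I$. Both $g(Y)$ and $[\chi_2(g)](Y)$ are fixed points lifting $g(\overline{\pi})$, so they are equal. Finally, the elements $y_n=\theta(\phi^{-2n}(Y))$ satisfy $y_n \equiv \pi_n \bmod p$ and $[p](y_{n+1})=y_n$, so that $y_1=[p^n](y_{n+1}) \equiv \pi_1 \bmod p^{n+1}$ for all $n$.
\end{proof}

\begin{prop}\label{period}
There exist $z \in \at^\times$ and $c \in \Zp^\times$ such that:
\begin{enumerate}
\item $\phi^2(z)=Q_2 z$;
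\item $g(z)=\chi_2(g) f_\gamma z$ for all $g \in G$;
\item $z\phi(z)=c\phi(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P=p+Y^{q-1}$, so that $\phi^2(Y)=PY$. We have $\theta(\phi^{-2}(P))=p+\pi_1^{q-1}=0$, and hence $P=aQ_2$ with $a \in \atplus$. Both $P$ and $Q_2$ map to $p$ in the domain $\atplus/I=W(\Fpbar)$, so $a \in 1+I$. Take $x \in 1+I$ with $x=a\phi^2(x)$ and put $z=xY$. This is a unit of $\at$, and $\phi^2(z)=a^{-1}xPY=Q_2z$.

Since $g(Y)=[\chi_2(g)](Y)$ belongs to $\chi_2(g)Y(1+I)$, we have $g(z)=\chi_2(g)kz$ for some $k \in 1+I$. Applying $g$ to (1) gives $\phi^2(k)Q_2=\gamma(Q_2)k$, so $k=f_\gamma$ by lemma \ref{product}. Lastly, (1) says that the unit $z\phi(z)/\phi(X)$ of $\at$ is fixed by $\phi$, which gives (3).
\end{proof}

\begin{coro}\label{norm}
For $g \in G$, we have $\chi_2(g)\sigma(\chi_2(g))=\chi(g)$ and $f_\gamma\phi(f_\gamma)=\phi(b_\gamma)$.
\end{coro}

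\begin{proof}
Applying $g$ to $z\phi(z)=c\phi(X)$ gives $\chi_2(g)\sigma(\chi_2(g)) \cdot f_\gamma\phi(f_\gamma)=\chi(g) \cdot \phi(b_\gamma)$ in $\Zq\dcroc{X}$. The first identity is the equality of the constant terms, and the second follows.
\end{proof}

\section{Interlude: degrees on a circle}
Let $E \subset \Cp$ be a finite extension of $\Qp$, let $\rho \in p^{\QQ}$ with $\rho<1$, and let $C$ be the circle $\{x \in \Cp : |x|=\rho\}$. Let $\OO(C)$ be the Banach algebra of Laurent series over $E$ that converge on $C$. Its norm $|\sum a_iX^i|_\rho=\max |a_i|\rho^i$ is the supremum norm on $C$. For units $H_1$ and $H_2$ of $\OO(C)$, write $H_1 \sim H_2$ if $|H_1/H_2-1|_\rho<1$. We have $\gamma(X) \sim \chi(\gamma)X$, and $\Gamma$ acts on $\OO(C)$ by isometries.

By the theory of Newton polygons (see \cite{L62}), a series $H \in \OO(C)$ with no zero on $C$ has a single term $a_mX^m$ of maximal norm. It is then a unit, and $H \sim a_mX^m$. We call the integer $m$ the degree of $H$ on $C$, and write $m=\deg_C(H)$.

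\begin{prop}\label{degree}
Assume that $\log(1+X)$ has no zero on $C$. Let $h$, $H_1$ and $H_2$ be units of $\OO(C)$ and let $s_1,s_2 \in \Zp$. Suppose that for all $\gamma \in \Gamma$, we have $\gamma(H_i)/H_i \in 1+X\Zp\dcroc{X}$ and
\[ \frac{\gamma(h)}{h} = \left(\frac{\gamma(H_1)}{H_1}\right)^{s_1} \left(\frac{\gamma(H_2)}{H_2}\right)^{s_2}. \]
Then $s_1\deg_C(H_1)+s_2\deg_C(H_2) \in (p-1)\ZZ$.
\end{prop}

\begin{proof}
Fix $x \in C$, and put $x_a=(1+x)^a-1 \in C$ for $a \in \Zp^\times$. Evaluating the hypothesis at $x$ gives
\[ \frac{h(x_a)}{h(x)} = \left(\frac{H_1(x_a)}{H_1(x)}\right)^{s_1} \left(\frac{H_2(x_a)}{H_2(x)}\right)^{s_2}. \]
We differentiate with respect to $a$ at $a=1$, and divide by the derivative of $x_a$, which is $(1+x)\log(1+x) \neq 0$. Since $x$ is arbitrary, we get
\[ \frac{h'}{h} = s_1\frac{H_1'}{H_1}+s_2\frac{H_2'}{H_2} \quad\text{in } \OO(C). \]
If $H=a_mX^m(1+k)$ with $|k|_\rho<1$, then $H'/H=m/X+(\log(1+k))'$, so the coefficient of $X^{-1}$ in $H'/H$ is $\deg_C(H)$. Hence $\deg_C(h)=s_1\deg_C(H_1)+s_2\deg_C(H_2)$.

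It remains to see that $p-1$ divides $m=\deg_C(h)$. From $h \sim a_mX^m$ we get $\gamma(h)/h \sim \chi(\gamma)^m$, whereas $\gamma(h)/h \sim 1$ by hypothesis. Thus $\chi(\gamma)^m \equiv 1 \bmod p$ for all $\gamma \in \Gamma$, which proves the claim.
\end{proof}

\section{The matrices of $\varphi$ and $\Gamma$}
Let $\oed \subset \calR$ be the ring of series with coefficients in $\Zp$. It embeds in $\at$ through $X=[\eps]-1$. By the theorems of Fontaine \cite{F90} and Cherbonnier-Colmez \cite{CC}, the functor $M \mapsto (\at \otimes_{\oed} M)^{\phi=1}$ is an equivalence between $(\phi,\Gamma)$-modules over $\oed$ and continuous representations of $G$ on finite free $\Zp$-modules. If $M$ corresponds to $T$, then by definition $\dfont(V)=\calR \otimes_{\oed} M$.

We put
\[ A=Q_2^r(Q_2/Q^p)^u \qquad\text{and}\qquad F_\gamma=f_\gamma^s \, b_\gamma^{-pu} \in 1+X\Zp\dcroc{X}. \]
The series $A$ is a unit of $\oed$. Indeed, the Eisenstein polynomials $Q$ and $Q_2$ are units, and $Q_2-Q^p \in p\ZZ[X]$. For $\rho$ close to $1$ we thus have $|Q_2/Q^p-1|_\rho \leq p^{-1}\rho^{-p(p-1)}<1$, so the binomial series for $(Q_2/Q^p)^{\pm u}$ converge in $\calR$ as well as $p$-adically.

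\begin{theo}\label{matrices}
The module $\dfont(V)$ has a basis $e_0,e_1$ such that $\phi(e_0)=Ae_1$, $\phi(e_1)=e_0$ and
\[ \gamma(e_0)=\chi(\gamma)^r\diam{\chi(\gamma)}^u \phi(F_\gamma) e_0, \qquad \gamma(e_1)=\chi(\gamma)^r\diam{\chi(\gamma)}^u F_\gamma e_1. \]
\end{theo}

\begin{proof}
Modulo $p$, the map $\phi$ is the $p$-th power. Proposition \ref{period} therefore shows that $y=z^{p+1}/(cX^p)$ lies in $1+p\at$. Together with $\phi^2(X)=QQ_2X$, it also gives
\[ \frac{\phi^2(y)}{y}=\frac{Q_2}{Q^p} \qquad\text{and}\qquad \frac{g(y)}{y}=\frac{\chi_2(g)^{p+1}}{\chi(g)^p} \cdot \frac{f_\gamma^{p+1}}{b_\gamma^p}. \]
By corollary \ref{norm}, each of the last two factors is $1$ modulo $p$. In particular, the first one equals $\diam{\chi_2(g)}^{p+1}/\diam{\chi(g)}^p$. The unit $w=z^ry^u$ of $\at$ thus satisfies
\[ \phi^2(w)=Aw \qquad\text{and}\qquad g(w)=\eta(\chi_2(g)) \diam{\chi(g)}^{-pu} F_\gamma w. \]

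Now take $B=\at$ in \eqref{split}. The operator $\phi \otimes 1$ becomes $(x_0,x_1) \mapsto (\phi(x_1),\phi(x_0))$, and the diagonal action of $g$ becomes
\[ (x_0,x_1) \mapsto \bigl(\eta(\chi_2(g)) \, g(x_0),\ \eta(\sigma(\chi_2(g))) \, g(x_1)\bigr). \]
The vectors $e_0=(\phi(w),0)$ and $e_1=(0,w)$ form a basis of $\at \otimes_{\Zp} T$, with $\phi(e_1)=e_0$ and $\phi(e_0)=Ae_1$. By corollary \ref{norm} again,
\[ g(e_1)=\eta(\chi(g)) \diam{\chi(g)}^{-pu} F_\gamma e_1=\chi(g)^r\diam{\chi(g)}^u F_\gamma e_1, \]
and applying $\phi$ gives $g(e_0)$. These formulas depend only on $\gamma$, and they do so continuously by \eqref{fgam}. Hence $M=\oed e_0 \oplus \oed e_1$ is a $(\phi,\Gamma)$-module over $\oed$, and $(\at \otimes_{\oed} M)^{\phi=1}=(\at \otimes_{\Zp} T)^{\phi=1}=T$.
\end{proof}

This proves theorem A.

\section{The trianguline members of the family}
Let $\lambda=\phi(\mu)/\mu=\prod_{i \geq 2}(Q_i/p)^{(-1)^{i-1}}$. We have $\lambda\phi(\lambda)=p/Q_2$, and \eqref{fgam} gives $\gamma(\lambda)/\lambda=f_\gamma/\phi(f_\gamma) \in 1+X\Zp\dcroc{X}$. We first express the existence of a triangulation by two equations in one unknown.

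\begin{lemm}\label{line}
The representation $V$ is trianguline if and only if there are a finite extension $E$ of $\Qp$ and a nonzero $h \in \Frac \calR_E$ such that
\begin{equation}\label{eqh}
h\phi(h)A=1 \qquad\text{and}\qquad \frac{\gamma(h)}{h}=\left(\frac{\gamma(\lambda)}{\lambda}\right)^s\left(\frac{\gamma(Q)}{Q}\right)^{pu} \quad\text{for all } \gamma \in \Gamma.
\end{equation}
\end{lemm}

\begin{proof}
Let $K=\Frac \calR_E$ and $D=\calR_E e_0 \oplus \calR_E e_1$. A triangulation of $D$ gives a line in $Ke_0 \oplus Ke_1$ that is stable under $\phi$ and $\Gamma$. Conversely, let $L$ be such a line. Since $\calR_E$ is a domain whose finitely generated ideals are principal \cite{L62}, $L$ is spanned by a vector of $D$ whose coordinates generate the unit ideal. This vector generates $L \cap D$ and is part of a basis of $D$. In that basis the matrices of $\phi$ and $\Gamma$ are triangular and invertible, so $L \cap D$ and $D/(L \cap D)$ are $(\phi,\Gamma)$-modules of rank $1$.

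Neither axis is stable under $\phi$, so it is enough to consider the line spanned by $he_0+e_1$ with $h \in K^\times$. By theorem \ref{matrices}, it is stable under $\phi$ if and only if $h\phi(h)A=1$, and under $\gamma$ if and only if $\gamma(h)/h=F_\gamma/\phi(F_\gamma)$. Finally,
\[ \frac{F_\gamma}{\phi(F_\gamma)}=\left(\frac{f_\gamma}{\phi(f_\gamma)}\right)^s\left(\frac{\phi(b_\gamma)}{b_\gamma}\right)^{pu}=\left(\frac{\gamma(\lambda)}{\lambda}\right)^s\left(\frac{\gamma(Q)}{Q}\right)^{pu}, \]
which gives \eqref{eqh}.
\end{proof}

Since $s=r+(p+1)u$, the following statement is theorem B.

\begin{theo}\label{triang}
The representation $V$ is trianguline if and only if $u \in \ZZ$.
\end{theo}

\begin{proof}
If $u \in \ZZ$, take $E=\Qp(\sqrt{p})$ and $h=(\lambda/\sqrt{p})^sQ^{pu}$. The second equation of \eqref{eqh} clearly holds, and $h\phi(h)=Q_2^{-s}(QQ_2)^{pu}=Q_2^{-r-u}Q^{pu}=A^{-1}$.

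Conversely, let $h=\alpha/\beta$ satisfy \eqref{eqh}, with $\alpha,\beta \in \calR_E$. The radii $\rho_i=|\zeta_{p^i}-1|$ increase strictly to $1$. Take $n \geq 2$ such that $\alpha$ and $\beta$ converge on the closed annulus $\rho_n \leq |X| \leq \rho_{n+1}$. They have finitely many zeros there, so there is a circle $C$ of radius $\rho \in p^{\QQ}$, with $\rho_n<\rho<\rho_{n+1}$, on which they do not vanish. Nor does $\log(1+X)$, whose zeros are the $\zeta-1$ with $\zeta \in \mu_{p^\infty}$.

The polynomial $Q_i$ is monic of degree $p^{i-1}(p-1)$ with constant term $p$, and its roots have absolute value $\rho_i$. On $C$ we thus have $Q_i \sim X^{p^{i-1}(p-1)}$ if $i \leq n$, and $Q_i \sim p$ if $i>n$. It follows that $Q$ and $\lambda$ are units of $\OO(C)$, with
\[ \deg_C(Q)=p-1 \qquad\text{and}\qquad \deg_C(\lambda)=(p-1)d, \quad\text{where } d=\sum_{j=1}^{n-1}(-p)^j. \]
Proposition \ref{degree}, applied to the second equation of \eqref{eqh}, now says that $sd+pu \in \ZZ$. As $(p+1)d+p=-(-p)^n$, we have
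\[ sd+pu=rd-(-p)^nu. \]
Therefore $p^nu \in \ZZ$, and $u \in \ZZ[1/p] \cap \Zp=\ZZ$.
\end{proof}

\end{document}
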